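\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Law}{\stackrel{Law}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Self-intersection local time of the fBm: a short proof]{A short proof of the functional limit theorems for the self-intersection local time of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a fractional Brownian motion in $\R^d$ whose Hurst parameter satisfies $Hd>\frac32$, and let $I_T^\varepsilon$ be its self-intersection local time on $[0,T]$, regularized by the heat kernel. Jaramillo and Nualart showed that, once centered and normalized, $I^\varepsilon$ converges in $C[0,\infty)$ to a Brownian motion if $H\le\frac34$ and to a sum of Hermite processes if $H>\frac34$. We give a short and self-contained proof of these results, which uses neither chaos expansions nor Malliavin calculus. A single estimate, obtained by interpolating between the second and fourth moments of dyadic pieces of $I^\varepsilon$, gives tightness for all values of $H$.
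\end{abstract}

\maketitle

\section{Introduction}
Let $B=(B^{(1)},\dots,B^{(d)})$, $d\ge2$, have as components independent standard fractional Brownian motions with Hurst parameter $H\in(0,1)$. The time that $B$ spends near its own past is measured by
\[
I_T^\varepsilon:=\int_0^T\int_0^t p_\varepsilon(B_t-B_s)\,ds\,dt,
\qquad p_\varepsilon(x):=(2\pi\varepsilon)^{-\frac d2}e^{-|x|^2/(2\varepsilon)}.
\]
The behavior of this variable as $\varepsilon\to0$ was analyzed by Varadhan \cite{Va} for the planar Brownian motion and by Rosen \cite{Ro} for the planar fractional Brownian motion. In any dimension, Hu and Nualart \cite{HuNu} proved that $I_T^\varepsilon-\E[I_T^\varepsilon]$ has a limit in $L^2(\Omega)$ if $H<\frac3{2d}$, and that it obeys a central limit theorem, for fixed $T$, if $\frac3{2d}\le H<\frac34$. Jaramillo and Nualart \cite[Theorems 1.2--1.4]{JaNu} then found the limit of the whole process for every $H>\frac3{2d}$.

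Our purpose is to give a simpler proof of their three theorems, which are restated below. The space $C[0,\infty)$ carries the topology of locally uniform convergence, $W$ is a standard Brownian motion, and the limits are taken as $\varepsilon\to0$.

\begin{theorem}\label{thm:clt}
If $\frac3{2d}<H<\frac34$, the constant
\begin{equation}\label{eq:sigma}
\sigma^2:=2\int_{\R_+^3}\Cov\left[p_1(B_u),p_1(B_{x+v}-B_x)\right]dx\,du\,dv
\end{equation}
is finite, and
\[
\big\{\varepsilon^{\frac d2-\frac3{4H}}(I_T^\varepsilon-\E[I_T^\varepsilon])\big\}_{T\ge0}\Law\{\sigma W_T\}_{T\ge0}\qquad\text{in }C[0,\infty).
\]
\end{theorem}

The proof in \cite{JaNu}, which is the only earlier one that we know, obtains the finite-dimensional limits from the chaos expansion, the Peccati--Tudor criterion and the central limit theorem of \cite{HuNu}. For tightness it bounds a moment of order slightly larger than two by means of Meyer's inequalities and Mehler's formula. This leads to singular integrals that are estimated region by region, according to the relative position of two time intervals.

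We proceed as follows. After scaling $\varepsilon$ to $1$, we cut the integral into pieces on which the lag $t-s$ lies between $U/2$ and $U$, with $U$ a power of $2$. The $L^2$ norm of a piece decays like a negative power of $U$. This is easy to see, because only intervals of comparable length interact, and the covariance is then dominated by a product of functions of one variable. The $L^4$ norm of a piece grows at most like $U^4$. This crude bound only uses that $p_1$ is even and has a bounded Hessian. By H\"older's inequality, the $L^q$ norms are summable for some $q>2$, which proves tightness. The $L^2$ bound also allows us to discard the large lags. For bounded lags, asymptotic normality comes from the same Hessian estimate that gave the $L^4$ bound.

For $H\ge\frac34$ the limits involve the constant
\begin{equation}\label{eq:Lambda}
\Lambda:=\lim_{U\to\infty}\Lambda_U,\qquad
\Lambda_U:=\frac{(2\pi)^{-\frac d2}}2\int_0^U(1+u^{2H})^{-\frac d2-1}u^2\,du,
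\end{equation}
which is finite if $Hd>\frac32$, since then $Hd+2H>3$. We write $X^j$ for the second order Hermite process built from $B^{(j)}$ (see Section \ref{sec:hermite}).

\begin{theorem}\label{thm:hermite}
If $H>\frac34$ and $d\ge2$, then
\[
\varepsilon^{\frac d2-\frac3{2H}+1}(I_T^\varepsilon-\E[I_T^\varepsilon])\longrightarrow-\Lambda\sum_{j=1}^dX_T^j,
\]
both in $L^2(\Omega)$ for each $T>0$, and in law in $C[0,\infty)$ as processes indexed by $T$.
\end{theorem}

Tightness and the reduction to bounded lags are obtained exactly as before. What remains is to check that the leading terms of a covariance cancel.

\begin{theorem}\label{thm:log}
If $H=\frac34$ and $d\ge3$, then, with $\rho:=\sqrt{3d/8}\,\Lambda$,
\[
\Big\{\frac{\varepsilon^{\frac d2-1}}{\sqrt{\log(1/\varepsilon)}}(I_T^\varepsilon-\E[I_T^\varepsilon])\Big\}_{T\ge0}\Law\{\rho W_T\}_{T\ge0}\qquad\text{in }C[0,\infty).
\]
\end{theorem}

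In \cite{JaNu} this case has a separate and long proof. Here it differs from Theorem \ref{thm:clt} only in the computation of the limiting variance.

\medskip
\noindent\textbf{Remark.} Together, the three theorems cover the range $Hd>\frac32$. As in \cite{JaNu}, the boundary case $Hd=\frac32$ is not treated.
\medskip

Several of our ingredients are borrowed. Lemma \ref{lem:gauss} is an elementary case of the second order Poincar\'e inequality of Chatterjee \cite{Ch} and of the estimates of Nourdin, Peccati and Reinert \cite{NoPeRe}, who applied them to functionals of Gaussian increments with a fixed lag. We include its proof, which follows theirs. Using the absence of a linear term to control a moment of order $q>2$ by a second derivative is an idea of \cite{JaNu}, developed for the Breuer--Major theorem in \cite{NoNu,CaNoNu}. In that setting, truncation and fourth moment bounds have recently given tightness under a finite variance assumption \cite{BH,MiZh}. The covariance formula \eqref{eq:F} and its estimation by local nondeterminism appear in \cite{HuNu}. Dyadic decompositions of self-intersection local times go back to \cite{Va,LG}, and the comparison with a quadratic functional for $H>\frac34$ is a form of Taqqu's reduction principle \cite{Ta}. Our contribution is to combine these tools through the dyadic estimates of Lemma \ref{lem:blocks}. No result of \cite{HuNu} or \cite{JaNu} is assumed.

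Section 2 contains the notation, the Gaussian inequality and the dyadic decomposition. In Section 3 we estimate the dyadic pieces and study the functional with bounded lags. The theorems are proved in Section 4. Two elementary lemmas on the increments of $B$ are left to Section 5.

\section{Preliminaries}
From now on we assume that $Hd>\frac32$ and we fix a time horizon $K\ge1$. The letters $c$ and $C$ denote positive constants that depend only on $d$, $H$ and $K$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.

\subsection{Increments of the fractional Brownian motion}
Let $\Rc:=\{(s,t)\mid 0\le s<t\}$. For $z=(s,t)\in\Rc$ we put
\[
u:=t-s,\qquad \lambda:=1+u^{2H},\qquad B(z):=B_t-B_s,\qquad \phi(z):=p_1(B(z))-\E[p_1(B(z))].
\]
Notice that $|\phi|\le1$. Primed letters refer to a second point $z'\in\Rc$. The covariance of $B^{(1)}(z)$ and $B^{(1)}(z')$ is
\begin{equation}\label{eq:mu}
\mu=\mu(z,z')=\tfrac12\big(|t-s'|^{2H}+|t'-s|^{2H}-|t-t'|^{2H}-|s-s'|^{2H}\big).
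\end{equation}
If $[s,t]$ and $[s',t']$ are disjoint, or if $H>\frac12$, this can be written as
\begin{equation}\label{eq:muint}
\mu(z,z')=\alpha_H\int_s^t\int_{s'}^{t'}|r-r'|^{2H-2}\,dr'\,dr,\qquad \alpha_H:=H(2H-1).
\end{equation}
Set $\Theta:=\lambda\lambda'-\mu^2\ge1$. The expectation of $p_1(B(z))p_1(B(z'))$ is the density at the origin of the sum of $(B(z),B(z'))$ and an independent standard Gaussian vector. Hence
\begin{equation}\label{eq:F}
F(z,z'):=\E[\phi(z)\phi(z')]=(2\pi)^{-d}\big(\Theta^{-\frac d2}-(\lambda\lambda')^{-\frac d2}\big).
\end{equation}
Since $1-(1-y)^{d/2}\le\frac d2y$ for $y\in[0,1]$, we get
\begin{equation}\label{eq:Fbound}
0\le F(z,z')\le C\,\frac{\mu^2}{\lambda\lambda'}\,\Theta^{-\frac d2}.
\end{equation}

\subsection{The Hermite process}\label{sec:hermite}
Let $H>\frac34$. As in \cite{JaNu}, $X_T^j$ is defined as the limit in $L^2(\Omega)$, when $\delta\to0$, of
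\[
X_T^{j,\delta}:=\delta^{-2}\int_0^T\big((B^{(j)}_{s+\delta}-B^{(j)}_s)^2-\delta^{2H}\big)\,ds.
\]
To see that the limit exists, use \eqref{eq:muint} to write
\[
\E[X_T^{j,\delta}X_T^{j,\delta'}]=2\alpha_H^2\int_{[0,T]^2}\Big(\int_{[0,1]^2}|s-s'+\delta r-\delta'r'|^{2H-2}\,dr\,dr'\Big)^2ds\,ds'.
\]
This converges as $\delta,\delta'\to0$, because $|x|^{2H-2}$ belongs to $L^2_{loc}(\R)$, where translations are continuous. The same computation gives $\|X^j_{T_2}-X^j_{T_1}\|_2^2=C|T_2-T_1|^{4H-2}$. As $4H-2>1$, we can choose a continuous version of $X^j$.

\subsection{A second order Poincar\'e inequality}
Let $G,G'$ be independent standard Gaussian vectors in $\R^n$, and let $G_\theta:=\theta G+\sqrt{1-\theta^2}\,G'$. For smooth functions $g,h$ with bounded gradients, we have the classical identity
\begin{equation}\label{eq:covid}
\Cov[g(G),h(G)]=\int_0^1\E\big[\langle\nabla g(G),\nabla h(G_\theta)\rangle\big]\,d\theta,
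\end{equation}
obtained by differentiating $\E[g(G)h(G_\theta)]$ in $\theta$ and integrating by parts (see \cite{BoGoHo}). For $g=h$ it yields the Poincar\'e inequality $\Var[g(G)]\le\E[|\nabla g(G)|^2]$.

\begin{lemma}\label{lem:gauss}
Let $f:\R^n\to\R$ be smooth, even, and bounded together with its derivatives. Suppose that $Y:=f(G)$ is centered, and that the Hilbert--Schmidt and operator norms of $\nabla^2f$ are everywhere at most $A$ and $M$, respectively. Then, for all $y\in\R$,
\[
\E[Y^4]\le45A^4\qquad\text{and}\qquad\big|\E[e^{iyY}]-e^{-y^2\E[Y^2]/2}\big|\le y^2AM.
\]
\end{lemma}

\begin{proof}
We may assume that $M\le A$. The partial derivatives of $f$ are odd, so $\nabla f(G)$ is centered. Applying the Poincar\'e inequality to $f$ and then to each $\partial_if$, we obtain
\[
v:=\E[Y^2]\le\E[|\nabla f(G)|^2]\le A^2.
\]
Let $\Gamma:=\int_0^1\langle\nabla f(G),\nabla f(G_\theta)\rangle\,d\theta$. By \eqref{eq:covid}, $\E[\Gamma]=v$ and
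\begin{equation}\label{eq:stein}
\E[Y\psi(Y)]=\E[\psi'(Y)\Gamma]
\end{equation}
for every smooth $\psi$. As a function of $(G,G')$, the integrand that defines $\Gamma$ has a gradient of length at most $M(|\nabla f(G)|+|\nabla f(G_\theta)|)$. The Poincar\'e inequality in $\R^{2n}$ therefore gives $\|\Gamma-v\|_2\le2AM$, and in particular $\E[\Gamma^2]\le5A^4$.

Taking $\psi(x)=x^3$ in \eqref{eq:stein}, we find $\E[Y^4]\le3\,\E[Y^4]^{1/2}\|\Gamma\|_2$, which proves the first bound. Taking $\psi(x)=e^{iyx}$, we see that $\chi(y):=\E[e^{iyY}]$ satisfies $|\chi'(y)+vy\chi(y)|\le2|y|AM$. The second bound follows by integrating the derivative of $e^{vy^2/2}\chi(y)$.
\end{proof}

For a nonempty bounded Borel set $D\subset\Rc$, we denote by $|D|$ its area and define
\[
A(D)^2:=\int_{D^2}\mu(z,z')^2\,dz\,dz',\qquad M(D):=\sup_{z\in D}\int_D|\mu(z,z')|\,dz'.
\]

\begin{lemma}\label{lem:hess}
Let $Y:=\int_Dw(z)\phi(z)\,dz$, where $w:D\to[-1,1]$ is measurable. Then, for all $y\in\R$,
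\[
\|Y\|_4\le CA(D)\qquad\text{and}\qquad\big|\E[e^{iyY}]-e^{-y^2\E[Y^2]/2}\big|\le Cy^2A(D)M(D).
\]
\end{lemma}

\begin{proof}
Partition $D$ into finitely many Borel cells $S_k$, pick $z_k\in S_k$, and set $w_k:=\int_{S_k}w$ and $\mu_{kl}:=\mu(z_k,z_l)$. The family $(B(z_k))_k$ has the law of $(L_kG)_k$, for some $n$ and some $d\times n$ matrices such that $L_kL_l^\top=\mu_{kl}I_d$. Thus $\sum_kw_k\phi(z_k)$ has the law of $f(G)$, where $f$ is even and
\[
\nabla^2f(x)=\sum_lw_lL_l^\top P_lL_l,\qquad P_l:=(\nabla^2p_1)(L_lx).
\]
The matrices $P_l$ are uniformly bounded, so
\[
\|\nabla^2f(x)\|_{HS}^2=\sum_{k,l}w_kw_l\,\mu_{kl}^2\operatorname{tr}(P_kP_l)\le C\sum_{k,l}|S_k||S_l|\,\mu_{kl}^2.
\]
If $e$ is an eigenvector of $\nabla^2f(x)$ with eigenvalue $\nu\ne0$, the vectors $L_le$ are not all zero, and $\nu L_ke=\sum_lw_l\mu_{kl}P_lL_le$. Choosing $k$ so that $|L_ke|$ is largest, we deduce that
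\[
\|\nabla^2f(x)\|_{op}\le C\max_k\sum_l|S_l||\mu_{kl}|.
\]
Now apply Lemma \ref{lem:gauss} and let the mesh of the partition tend to zero. The bounds pass to the limit, because $\sum_kw_k\phi(z_k)\to Y$ boundedly and almost surely, and $\mu$ is uniformly continuous on $D^2$.
\end{proof}

\subsection{Dyadic decomposition of the self-intersection local time}\label{sec:scaling}
Let $N:=\varepsilon^{-\frac1{2H}}$, which we assume to be at least $2$, and define
\[
Z_T^N:=\frac1{a_N}\int_{\Rc}\Ind{t\le NT}\,\phi(z)\,dz,\qquad
a_N:=\begin{cases}N^{1/2}&\text{if }H<\frac34,\\(\frac32N\log N)^{1/2}&\text{if }H=\frac34,\\N^{2H-1}&\text{if }H>\frac34.\end{cases}
\]
The process $B^N_t:=N^HB_{t/N}$ has the same law as $B$, and a change of variables gives
\[
I_T^\varepsilon=\varepsilon^{-\frac d2}N^{-2}\int_0^{NT}\int_0^tp_1(B^N_t-B^N_s)\,ds\,dt.
\]
Consequently, \emph{in each of the three theorems, the normalized process is $Z^N$ with $B$ replaced by $B^N$}. It is thus enough to study $Z^N$ as $N\to\infty$. With $\gamma(x):=(1+|x|)^{2H-2}$, we have in all three cases
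\begin{equation}\label{eq:aN}
1+\int_0^{KN}\gamma(x)^2\,dx\le C\,\frac{a_N^2}N.
\end{equation}

The letter $U$ will always denote an element of $\{1,2,4,\dots\}$. Given $0\le T_1<T_2\le K$, let
\[
D_U:=\{z\in\Rc\mid NT_1<t\le NT_2,\ U/2<u\le U\},
\]
where the condition $u>U/2$ is dropped if $U=1$. Then $|D_U|\le NU(T_2-T_1)$, and
\begin{equation}\label{eq:dyadic}
Z^N_{T_2}-Z^N_{T_1}=\sum_UY_U,\qquad Y_U:=\frac1{a_N}\int_{D_U}\phi(z)\,dz,
\end{equation}
where only finitely many terms are nonzero. We will also use the truncated process
\[
Z_T^{N,U}:=\frac1{a_N}\int_{\Rc}\Ind{t\le NT,\ u\le U}\,\phi(z)\,dz.
\]

\section{Behavior of the dyadic components and of the truncated process}
The next lemma is the main estimate of the paper. Put $\kappa:=\frac12(Hd-\frac32)>0$.

\begin{lemma}\label{lem:blocks}
For all $N$, $U$ and $0\le T_1<T_2\le K$,
\[
\|Y_U\|_4\le CU^4\sqrt{T_2-T_1}\qquad\text{and}\qquad\|Y_U\|_2\le CU^{-\kappa}\sqrt{T_2-T_1}.
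\]
\end{lemma}

\begin{proof}
Fix $z\in D_U$. As $z'$ runs over $D_U$, the variable $x:=t-t'$ stays in $[-KN,KN]$ and, for given $x$, $s'$ stays in an interval of length $U$. By Lemma \ref{lem:decay} and \eqref{eq:aN},
\[
\int_{D_U}\mu(z,z')^2\,dz'\le CU^{4H+1}\int_0^{KN}\gamma(x/U)^2\,dx\le CU^{4H+2}\,\frac{a_N^2}N.
\]
Integration in $z$ gives $A(D_U)^2\le CU^7a_N^2(T_2-T_1)$, and the first bound follows from Lemma \ref{lem:hess}. It implies the second one when $U=1$.

Let $U\ge2$ and $m(x):=1\vee(|x|\wedge U)$. Since $Hd\ge\frac32$ and $m\ge1$, Lemma \ref{lem:lnd} shows that $\Theta^{-d/2}\le CU^{-Hd}\,(m(s-s')m(x))^{-3/4}$. Combining this with \eqref{eq:Fbound} and Lemma \ref{lem:decay}, we get
\[
F(z,z')\le CU^{-Hd}\,m(s-s')^{-\frac34}\,m(x)^{-\frac34}\,\gamma(x/U)^2.
\]
Now $m(x)^{-3/4}\le|x|^{-3/4}\Ind{|x|\le U}+U^{-3/4}$. Hence the integral of $m(s-s')^{-3/4}$ in $s'$ is at most $9U^{1/4}$, and
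\[
\int_0^{KN}m(x)^{-\frac34}\gamma(x/U)^2\,dx\le4U^{\frac14}+U^{\frac14}\int_0^{KN}\gamma(x)^2\,dx\le CU^{\frac14}\,\frac{a_N^2}N.
\]
It follows that $\int_{D_U}F(z,z')\,dz'\le CU^{\frac12-Hd}a_N^2/N$. Integrating in $z$, we conclude that $\E[Y_U^2]\le CU^{\frac32-Hd}(T_2-T_1)$.
\end{proof}

Taking $T_1=0$ and summing the $L^2$ bounds, we obtain, for all $N$, $U$ and $T\le K$,
\begin{equation}\label{eq:tail}
\|Z_T^{N,U}\|_2\le C\qquad\text{and}\qquad\|Z_T^N-Z_T^{N,U}\|_2\le CU^{-\kappa}.
\end{equation}

In the rest of this section $U$ is fixed. The process $\xi_s:=\int_0^U\phi(s,s+u)\,du$ is centered, bounded and stationary. Moreover,
\begin{equation}\label{eq:boundary}
\Big|Z_T^{N,U}-\frac1{a_N}\int_0^{NT}\xi_s\,ds\Big|\le\frac{U^2}{a_N},
\end{equation}
because the two domains of integration differ by a set of area at most $U^2$. The covariance function of $\xi$ is
\[
R(x):=\E[\xi_0\xi_x]=\int_{[0,U]^2}F\big((0,u),(x,x+v)\big)\,du\,dv.
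\]
By \eqref{eq:F}, $F=\frac d2(2\pi)^{-d}(\lambda\lambda')^{-\frac d2-1}\mu^2+O(\mu^4)$ uniformly as $\mu\to0$. Therefore, \eqref{eq:muasymp} and \eqref{eq:Lambda} give
\begin{equation}\label{eq:R}
\lim_{x\to\infty}x^{4-4H}R(x)=2d\,\alpha_H^2\Lambda_U^2.
\end{equation}

\begin{lemma}\label{lem:cov}
Let $H\le\frac34$. There are constants $\sigma_U\ge0$ such that, for all $T_1,T_2\ge0$,
\[
\lim_{N\to\infty}\E[Z_{T_1}^{N,U}Z_{T_2}^{N,U}]=\sigma_U^2\,(T_1\wedge T_2).
\]
As $U\to\infty$, we have $\sigma_U\to\sigma<\infty$ if $H<\frac34$, and $\sigma_U\to\rho$ if $H=\frac34$.
\end{lemma}

\begin{proof}
The variance of $\int_0^t\xi_s\,ds$ is $V(t)=2\int_0^t(t-x)R(x)\,dx$. If $H<\frac34$, then $R$ is integrable by \eqref{eq:R}, and $V(t)/t\to\sigma_U^2:=2\int_0^\infty R(x)\,dx$. If $H=\frac34$, then $\alpha_H=\frac38$, and \eqref{eq:R} gives $V(t)/(\frac32t\log t)\to\sigma_U^2:=\frac{3d}8\Lambda_U^2$. In both cases $V(NT)/a_N^2\to\sigma_U^2T$. The first assertion now follows from \eqref{eq:boundary}, since by stationarity the covariance of $\int_0^t\xi_s\,ds$ and $\int_0^{t'}\xi_s\,ds$ equals $\frac12(V(t)+V(t')-V(|t-t'|))$.

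If $H=\frac34$, it is clear that $\sigma_U\to\rho$. If $H<\frac34$, then $\sigma_U^2$ increases to the integral \eqref{eq:sigma}, because $F\ge0$. The limit is finite, since $\sigma_U=\lim_N\|Z_1^{N,U}\|_2\le C$ by \eqref{eq:tail}.
\end{proof}

For $H>\frac34$ we compare $Z^{N,U}$ with the quadratic functional
\[
Q_T^N:=\frac1{a_N}\int_0^{NT}\zeta_s\,ds,\qquad\zeta_s:=|B_{s+1}-B_s|^2-d.
\]

\begin{lemma}\label{lem:quad}
If $H>\frac34$, then $\lim_{N\to\infty}\|Z_T^{N,U}+\Lambda_UQ_T^N\|_2=0$ for every $T>0$.
\end{lemma}

\begin{proof}
Two Gaussian integrations by parts give $\Cov[|B(z)|^2,|B(z')|^2]=2d\mu^2$ and
\[
\Cov\big[p_1(B(z)),|B(z')|^2\big]=\mu^2\,\E[\Delta p_1(B(z))]=\mu^2\Delta p_\lambda(0)=-d(2\pi)^{-\frac d2}\lambda^{-\frac d2-1}\mu^2.
\]
Hence, by \eqref{eq:muasymp}, as $x\to\infty$ we have $x^{4-4H}\E[\zeta_0\zeta_x]\to2d\alpha_H^2$, while $x^{4-4H}\E[\xi_0\zeta_x]$ and $x^{4-4H}\E[\zeta_0\xi_x]$ both tend to $-2d\alpha_H^2\Lambda_U$. Together with \eqref{eq:R}, this shows that the stationary process $\eta:=\xi+\Lambda_U\zeta$ satisfies
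\[
\lim_{x\to\infty}x^{4-4H}\E[\eta_0\eta_x]=2d\alpha_H^2\Lambda_U^2\,(1-2+1)=0.
\]
Since $4H-4>-1$, we get
\[
\Big\|\int_0^{NT}\eta_s\,ds\Big\|_2^2\le2NT\int_0^{NT}|\E[\eta_0\eta_x]|\,dx=o(N^{4H-2})=o(a_N^2),
\]
and we conclude by \eqref{eq:boundary}.
\end{proof}

\section{Proof of Theorems \ref{thm:clt}, \ref{thm:hermite} and \ref{thm:log}}

\noindent\textbf{Tightness}\\
Let $\theta:=\kappa/(2\kappa+8)$ and define $q>2$ by $\frac1q=\frac{1-\theta}2+\frac\theta4$. By H\"older's inequality and Lemma \ref{lem:blocks},
\[
\|Y_U\|_q\le\|Y_U\|_2^{1-\theta}\|Y_U\|_4^\theta\le CU^{-\kappa/2}\sqrt{T_2-T_1}.
\]
Summing over $U\in\{1,2,4,\dots\}$ in \eqref{eq:dyadic}, we obtain
\[
\sup_{N\ge2}\E\big[|Z_{T_2}^N-Z_{T_1}^N|^q\big]\le C\,(T_2-T_1)^{q/2},\qquad0\le T_1<T_2\le K.
\]
Here $q/2>1$, $Z_0^N=0$ and $K$ is arbitrary. By the Kolmogorov criterion \cite[Theorem 12.3]{Bi}, the family $\{Z^N\}_{N\ge2}$ is tight in $C[0,\infty)$ whenever $Hd>\frac32$. It remains to identify the finite-dimensional limits.

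\medskip
\noindent\textbf{Proof of Theorems \ref{thm:clt} and \ref{thm:log}}\\
Let $H\le\frac34$. Fix $T_1,\dots,T_r\in[0,K]$ and real numbers $b_1,\dots,b_r$ with $\sum_k|b_k|\le1$, and set
\[
\Phi^N:=\sum_kb_kZ_{T_k}^N,\qquad\Phi^{N,U}:=\sum_kb_kZ_{T_k}^{N,U},\qquad\Sigma:=\sum_{k,l}b_kb_l\,(T_k\wedge T_l).
\]
Then $a_N\Phi^{N,U}=\int_Dw(z)\phi(z)\,dz$, where $D:=\{z\in\Rc\mid t\le KN,\ u\le U\}$ and $w(z):=\sum_kb_k\Ind{t\le NT_k}$. For fixed $U$ and $N\to\infty$, Lemma \ref{lem:decay} and \eqref{eq:aN} give $A(D)=O(a_N)$ and
\[
M(D)=O\Big(\int_0^{KN}\gamma(x)\,dx\Big)=O(N^{2H-1}+\log N)=o(a_N).
\]
The last step is also valid for $H=\frac34$, thanks to the logarithm in $a_N$. Applying Lemma \ref{lem:hess} with $y/a_N$ in place of $y$, and then Lemma \ref{lem:cov}, we find that $\E[e^{iy\Phi^{N,U}}]\to e^{-y^2\sigma_U^2\Sigma/2}$ for every $y\in\R$. Hence, by \eqref{eq:tail},
\[
\limsup_{N\to\infty}\big|\E[e^{iy\Phi^N}]-e^{-y^2\sigma_U^2\Sigma/2}\big|\le C|y|U^{-\kappa}.
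\]
Letting $U\to\infty$, we conclude that the finite-dimensional distributions of $Z^N$ converge to those of $\sigma W$ if $H<\frac34$, and to those of $\rho W$ if $H=\frac34$. Together with tightness, this proves both theorems.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:hermite}}\\
Let $H>\frac34$ and $0<T\le K$. When $B$ is replaced by $B^N$, the variable $Q_T^N$ becomes $\sum_jX_T^{j,1/N}$, which converges to $\sum_jX_T^j$ in $L^2(\Omega)$. In particular, $\limsup_N\|Q_T^N\|_2\le C$. By \eqref{eq:tail} and Lemma \ref{lem:quad},
\[
\limsup_{N\to\infty}\|Z_T^N+\Lambda Q_T^N\|_2\le CU^{-\kappa}+C(\Lambda-\Lambda_U),
\]
and the right-hand side vanishes as $U\to\infty$. Replacing $B$ by $B^N$ does not change the norm on the left, so
\[
\Big\|\varepsilon^{\frac d2-\frac3{2H}+1}(I_T^\varepsilon-\E[I_T^\varepsilon])+\Lambda\sum_{j=1}^dX_T^{j,1/N}\Big\|_2\longrightarrow0.
\]
This proves the convergence in $L^2(\Omega)$, and with it the convergence of the finite-dimensional distributions. Tightness then gives the convergence in $C[0,\infty)$.\qed

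\section{Technical lemmas}
We finish with the two facts about the covariance \eqref{eq:mu} that were used above.

\begin{lemma}\label{lem:decay}
If $z,z'\in\Rc$ have lags $u,u'\le U$, then
\[
|\mu(z,z')|\le CU^{2H}\gamma\big((t-t')/U\big).
\]
In addition, uniformly in $u,v\in(0,U]$,
\begin{equation}\label{eq:muasymp}
\lim_{x\to\infty}x^{2-2H}\mu\big((0,u),(x,x+v)\big)=\alpha_H\,uv.
\end{equation}
\end{lemma}

\begin{proof}
If $|t-t'|\le2U$, the bound follows from the Cauchy--Schwarz inequality $|\mu|\le U^{2H}$. Otherwise, the distance between $[s,t]$ and $[s',t']$ is at least $\frac12|t-t'|$, and \eqref{eq:muint} gives $|\mu|\le CU^2|t-t'|^{2H-2}$, which is the required bound. The limit is also read from \eqref{eq:muint}, since there $|r-r'|$ differs from $x$ by at most $U$.
\end{proof}

\begin{lemma}\label{lem:lnd}
If $z,z'\in\Rc$ have lags $u,u'\in[U/2,U]$, and $m(x)=1\vee(|x|\wedge U)$, then
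\[
\Theta\ge c\,U^{2H}\big(m(s-s')\vee m(t-t')\big)^{2H}.
\]
\end{lemma}

\begin{proof}
We have $\Theta=1+u^{2H}+(u')^{2H}+J$, where
\[
J:=(uu')^{2H}-\mu^2=u^{2H}\min_{b\in\R}\big\|B^{(1)}(z')-bB^{(1)}(z)\big\|_2^2.
\]
In particular $\Theta\ge cU^{2H}$. By \eqref{eq:mu}, reflecting both intervals about a common point leaves $J$ unchanged and exchanges $|s-s'|$ with $|t-t'|$. It thus suffices to show that $J\ge cU^{2H}(|t-t'|\wedge U)^{2H}$, and by symmetry we may assume that $t\le t'$.

By the Mandelbrot--Van Ness representation \cite{MaVN}, we can realize $B^{(1)}$ as
\[
B^{(1)}_t=k_H\int_{\R}\big((t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\big)\,d\beta_r,
\]
where $\beta$ is a two-sided Brownian motion and $k_H>0$. Let $\tau:=t\vee s'$. For every $b$, the variable $B^{(1)}(z')-bB^{(1)}(z)$ is the sum of a Wiener integral over $(-\infty,\tau]$ and the independent term $k_H\int_\tau^{t'}(t'-r)^{H-\frac12}\,d\beta_r$. Its variance is therefore at least $c(t'-\tau)^{2H}$. Since $t'-\tau=(t'-t)\wedge u'\ge\frac12(|t-t'|\wedge U)$, the result follows.
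\end{proof}

\end{document}
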